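# A short proof of Yang's theorem on ultraproducts of quasirandom groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yang proved that ultraproducts of increasingly quasirandom groups with small cosocles have no nontrivial finite-dimensional unitary representations. We give a short proof by averaging Frobenius' character formula over random tuples of group elements. No covering theorem for simple groups is used. Besides the list of finite quasisimple groups, we need two crude estimates for groups of Lie type, and we include elementary proofs of both.

## 1. Introduction

All groups are discrete, and all products of groups are Cartesian, over arbitrary index sets. A group is *$D$-quasirandom* if it has no nontrivial unitary representation of dimension less than $D$. This property passes to quotients. A group is *minimally almost periodic* if it is $D$-quasirandom for every $D$.

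The *cosocle* $\operatorname{Cos}(G)$ is the intersection of the maximal normal subgroups of $G$. Let $\mathcal C_n$ be the class of products of finite groups $H$ such that each factor $H$ is quasisimple or has at most $n$ conjugacy classes inside $\operatorname{Cos}(H)$.

**Theorem** (Yang [14]). *Fix $n\ge1$.*

**(a)** *For every $d$ there is $D$ such that no product of $D$-quasirandom groups in $\mathcal C_n$ has a nontrivial homomorphism to $\mathrm U(d)$. Hence the same holds for their ultraproducts.*

**(b)** *If $G_i\in\mathcal C_n$ is $D_i$-quasirandom and $D_i\to\infty$, then every nonprincipal ultraproduct of the $G_i$ is minimally almost periodic.*

Part (b) is the main theorem of [14]. Part (a) is the uniform version that Yang's argument also gives. In particular, $\mathcal C_n$ is a "Q.U.P. class" in his terminology.

### Previous proofs

Yang constructs elements whose first many powers all have conjugacy classes that cover the group in boundedly many steps.

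- For alternating groups he uses a covering theorem of Brenner.
- In bounded rank he uses another covering theorem and a result of Babai, Goodman and Pyber on prime divisors.
- In large rank he embeds alternating groups in classical groups and estimates a Jordan length. He then applies the Stolz–Thom form [12] of the Liebeck–Shalev covering theorem [6].

The constants in the two rank regimes do not match, so he combines them through a four-parameter "symmetric double covering property".

I know of no other published proof of the full theorem. For the special case of simple groups, Yang notes that the result follows indirectly from work of Kassabov, Lubotzky and Nikolov on expanders. That case was also treated by Pillay [9], with a corrected proof by Conant, Hrushovski and Pillay [1, Theorem 3.4]. Their deduction is short, but it rests on three substantial results:

- the Nikolov–Schneider–Thom theorem [8], which uses the Nikolov–Segal theory of generators and commutators;
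- the Martínez–Zelmanov and Saxl–Wilson theorem on products of powers;
- the bounded commutator width of finite simple groups.

### What is new

The contribution of this paper is the proof. We replace the powers of a specially constructed element by independent random tuples. Character orthogonality then gives the required covering property in one computation (Lemma 2), with the same parameters in all ranks. None of the results or constructions listed above is needed. Like the earlier proofs, ours uses the classification of finite simple groups.

Several ideas are borrowed. Lemma 1 is a version of the pigeonhole argument of Hart and Kunen [3, §5] and Yang; see also [10, §2]. The study of random conjugacy classes through the sums $\sum_\chi\chi(1)^{-t}$ is due to Shalev [11]. Lemma 3 is essentially Yang's lifting step, with a shorter proof. Lemma 4 is a weak form of a theorem of Liebeck and Shalev [7], and we prove it directly.

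## 2. Three lemmas

Write $g^G$ for the conjugacy class of $g$. For $x=(x_1,\dots,x_s)\in G^s$, put
$$X(x)=x_1^G\,(x_1^{-1})^G\cdots x_s^G\,(x_s^{-1})^G .$$
This set contains $1$ and is invariant under conjugation. It is also closed under inversion, because conjugacy classes commute as sets.

**Definition.** A group $G$ has *property $P(m,s)$* if there are tuples $a_1,\dots,a_m\in G^s$ such that
$$X(a_i^{-1}a_j)=G\qquad\text{for all }i<j.$$

In a product of groups, $X(x)$ is computed coordinatewise. So **any product of groups with $P(m,s)$ has $P(m,s)$**. Repeating a tuple $b$ times replaces $X(x)$ by the product set $X(x)^b$, so $P(m,s)$ implies $P(m,bs)$.

**Lemma 1.** *For all $d$ and $s$ there is $m$ such that every homomorphism $\rho$ from a group $G$ with $P(m,s)$ to $\mathrm U(d)$ is trivial.*

*Proof.* Give $\mathrm U(d)^s$ the metric $\max_l\|A_l-B_l\|$, using the operator norm. By compactness it is covered by finitely many sets of diameter at most $1/(2s)$. Let $m$ exceed their number.

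Two of the tuples $\rho(a_1),\dots,\rho(a_m)$ lie in the same set. So for some $i<j$, the tuple $x=a_i^{-1}a_j$ satisfies $\|\rho(x_l)-I\|\le 1/(2s)$ for every $l$. The function $g\mapsto\|\rho(g)-I\|$ is subadditive and is invariant under conjugation and inversion. It is therefore at most $1$ on $X(x)=G$.

Thus every eigenvalue $\lambda$ of every $\rho(g)$ satisfies $|\lambda^b-1|\le1$ for all integers $b$. This forces $\lambda=1$. ∎

**Lemma 2.** *A finite group $G$ has $P(m,s)$ provided that*
$$m^2\sum_{\chi\ne1}\chi(1)^{2-2s}<1,$$
*where the sum is over the nontrivial irreducible characters of $G$.*

*Proof.* Fix $x\in G^s$ and $g\in G$. Choose independent uniform conjugates of $x_1,x_1^{-1},\dots,x_s,x_s^{-1}$. By Frobenius' formula, their product equals $g$ with probability
$$\frac1{|G|}\sum_{\chi\in\operatorname{Irr}(G)}\frac{|\chi(x_1)|^2\cdots|\chi(x_s)|^2\;\overline{\chi(g)}}{\chi(1)^{2s-1}}.$$
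Since $|\chi(g)|\le\chi(1)$, this is at least $(1-E(x))/|G|$, where
$$E(x)=\sum_{\chi\ne1}\chi(1)^{2-2s}\,|\chi(x_1)|^2\cdots|\chi(x_s)|^2.$$
So $E(x)<1$ implies $X(x)=G$.

Now choose $a_1,\dots,a_m\in G^s$ independently and uniformly. For $i<j$, the tuple $a_i^{-1}a_j$ is uniform in $G^s$. Each function $|\chi|^2$ has mean $1$ on $G$. Hence the expected value of $\sum_{i<j}E(a_i^{-1}a_j)$ is
$$\binom m2\sum_{\chi\ne1}\chi(1)^{2-2s}<1.$$
Some choice of the $a_i$ therefore has $E(a_i^{-1}a_j)<1$ for all $i<j$. ∎

**Lemma 3.** *Let $G$ be finite, and suppose that $N=\operatorname{Cos}(G)$ contains at most $n$ conjugacy classes of $G$. If $G/N$ has $P(m,s)$, then $G$ has $P(m,3ns)$.*

*Proof.* Lift the given tuples to $a_1,\dots,a_m\in G^s$. Fix $i<j$ and put $X=X(a_i^{-1}a_j)$, so that $XN=G$. The normal subgroup $\langle X\rangle$ lies in no maximal normal subgroup, since each of those contains $N$. So $X$ generates $G$.

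Word length with respect to $X$ is constant on conjugacy classes, so it takes at most $n$ values on $N$. Every element of $G=XN$ has length within $1$ of one of these values. So word length takes at most $3n$ values on $G$. These values are consecutive integers starting at $0$, and hence $X^{3n}=G$. Now repeat each tuple $a_i$ exactly $3n$ times. ∎

## 3. Counting characters

We use the classification of finite simple groups and their Schur multipliers [2, §§5.2 and 6.1] in the following form.

> With finitely many exceptions, a finite quasisimple group is an alternating group, a double cover of an alternating group, or a quasisimple group of Lie type.

Let $G$ be quasisimple, with $S=G/Z(G)$ of Lie type. Let $q$ be the usual field parameter of $S$, and let $r$ be its untwisted rank. Write $k(G)$ for the number of conjugacy classes. There are absolute constants $c,C>0$ such that
$$\chi(1)\ge q^{cr}\quad\text{for every nontrivial }\chi\in\operatorname{Irr}(G),\tag{1}$$
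$$k(G)\le q^{Cr}.\tag{2}$$
Estimate (1) is a weak form of the Landazuri–Seitz bounds [4]. Estimate (2) follows from the Liebeck–Pyber bound $k(S)\le(6q)^r$ [5], since $k(G)\le |Z(G)|\,k(S)$ and $|Z(G)|\le\max(48,r+1)$. The values of $c$ and $C$ do not matter to us, and the appendix proves (1) and (2) without using [4] or [5].

**Lemma 4.** *There is an absolute constant $t$ such that*
$$\sum_{\chi\in\operatorname{Irr}(G)}\chi(1)^{-t}\le128$$
*whenever $G$ is quasisimple of Lie type or $G=A_\nu$ with $\nu\ge5$.*

*Proof.* Take $t=\max(4,C/c)$. In Lie type, (1) and (2) bound the sum by $2$.

For a partition $\lambda$, let $f^\lambda$ be the degree of the corresponding character of the symmetric group. This is the number of ways to dismantle the Young diagram by removing one corner box at a time. Put $\delta(\lambda)=|\lambda|-\max(\lambda_1,\lambda_1')$, where $\lambda'$ is the transpose. We claim that
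$$f^\lambda\ge2^{\delta(\lambda)/2}.$$

This is trivial if $\delta(\lambda)=0$. Otherwise there are at least two ways to remove the first two boxes. Indeed, a non-rectangular diagram offers at least two choices for the first box, and a rectangle with both sides at least $2$ offers two choices for the second. Removing two boxes lowers $\delta$ by at most $2$, so the claim follows by induction.

Up to transposition, a partition of $\nu$ with $\delta=j$ is determined by a partition of $j$. So there are at most $2^{j+1}$ of them, and
$$\sum_{\lambda\vdash\nu}(f^\lambda)^{-4}\le\sum_{j\ge0}2^{j+1}4^{-j}=4.$$
Each irreducible character of $S_\nu$ either stays irreducible on $A_\nu$ or splits into two of half the degree. All irreducible characters of $A_\nu$ arise in this way. So the sum for $A_\nu$ is at most $2\cdot2^4\cdot4=128$. ∎

## 4. Proof of the theorem

**(a)** We may assume $n\ge2$. Fix an integer $s$ with $2s-2\ge t+1$. Let $m$ be given by Lemma 1 for the parameters $d$ and $3ns$. Choose $D>128m^2$, and also larger than the orders of the finitely many exceptions in Section 3. Then none of those exceptions is $D$-quasirandom.

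Let $H$ be a finite $D$-quasirandom group.

*Case 1: $H$ is a simple alternating group or is quasisimple of Lie type.* By Lemma 4,
$$m^2\sum_{\chi\ne1}\chi(1)^{2-2s}\le\frac{128\,m^2}{D}<1.$$
By Lemma 2, $H$ has $P(m,s)$, and hence $P(m,3ns)$.

*Case 2: $\operatorname{Cos}(H)$ contains at most $n$ conjugacy classes of $H$.* This includes the double covers of alternating groups, whose cosocle is the centre, of order $2$.

Write $\operatorname{Cos}(H)$ as an irredundant intersection of maximal normal subgroups $M_i$. Then $(M_1\cap\dots\cap M_{i-1})M_i=H$ for each $i$, so
$$H/\operatorname{Cos}(H)\cong\prod_iH/M_i.$$
Each $H/M_i$ is simple and $D$-quasirandom, so it is nonabelian and has $P(m,s)$ by Case 1. Thus $H/\operatorname{Cos}(H)$ has $P(m,s)$. By Lemma 3, $H$ has $P(m,3ns)$.

The factors of a $D$-quasirandom group are quotients of it, so they are $D$-quasirandom. Therefore any product of $D$-quasirandom groups in $\mathcal C_n$ is a product of groups covered by Cases 1 and 2. It has $P(m,3ns)$, and by Lemma 1 it has no nontrivial homomorphism to $\mathrm U(d)$. The same holds for its quotients, which include the ultraproducts.

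**(b)** Given $d$, take $D$ from (a), and choose $i_0$ with $D_i\ge D$ for all $i\ge i_0$. A nonprincipal ultraproduct of the $G_i$ is a quotient of $\prod_{i\ge i_0}G_i$. So it has no nontrivial homomorphism to $\mathrm U(d)$. Since $d$ was arbitrary, it is minimally almost periodic. ∎

**Remark.** The usual volume bound for nets in a normed space allows $m=1+(1+8s)^{2d^2s}$ in Lemma 1. So (a) holds with $D=\exp\big(O(d^2n\log 2n)\big)$.

## Appendix. Elementary proofs of (1) and (2)

The proof above is complete with the cited estimates. This appendix shows that they require only the basic structure of groups of Lie type and linear algebra. The ideas are classical: the first argument is the method of [4], and the decomposition in the second belongs to the theory of isometries developed in [13].

Nontrivial irreducible characters of perfect groups have degree at least $2$, so finitely many groups can be absorbed into $c$ and $C$. We may therefore assume that $G$ is a central quotient of the simply connected finite group of its type. Then $|Z(G)|$ is at most $r+1$ and is prime to $q$.

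### Proof of (1)

We find a noncentral abelian subgroup $A$ with $|A|\ge q^{r/8}$, such that every orbit of $N_G(A)$ on the nontrivial linear characters of $A$ has size at least $(|A|-1)/2$.

In a Suzuki group, take the centre of a Sylow $2$-subgroup. It has order $q$, and a torus permutes its nontrivial characters transitively.

In every other case $G$ contains a central quotient of $\mathrm{SL}_b(q)$, with $b=\max(2,\lfloor r/2\rfloor)$ in the classical types and $b=2$ in the exceptional types. Let $A\cong\mathbb F_q^{\,b-1}$ be the image of the group of matrices $I+\sum_{j>1}\alpha_jE_{1j}$. For $b\ge3$, the subgroup $\mathrm{SL}_{b-1}(q)$ is transitive on the nontrivial characters of $A$. For $b=2$, the diagonal matrices act on $A$ as multiplication by the nonzero squares. In both cases the orbits are large enough.

A nontrivial irreducible character $\chi$ of $G$ has central kernel. So its restriction to $A$ contains a nontrivial linear character, and with it a whole orbit. Therefore
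$$\chi(1)\ge\max\Big(2,\frac{|A|-1}2\Big)\ge|A|^{1/3}\ge q^{r/24}.\qquad∎$$

### Proof of (2)

In the exceptional types, $k(G)\le|G|\le q^{248}$.

In the classical types, let $V$ be the natural module. It has dimension at most $2r+1$ over a field of order $Q\le q^2$. Let $J$ be its full isometry group, and let $\beta$ be the associated bilinear or Hermitian form. In the linear case, $\beta=0$ and $J=\mathrm{GL}(V)$. In the other cases $\beta$ is nondegenerate, provided that we treat odd-dimensional orthogonal groups in characteristic $2$ as symplectic groups.

The simple group $S$ is a quotient of a normal subgroup of $J$ of index at most $\max(q+1,4)\le q^2$. So $k(G)\le(r+1)q^2k(J)$, and it suffices to prove that
$$k(J)\le Q^{7\dim V}.$$

Fix $g\in J$ and regard $V$ as a $\langle g\rangle$-module.

*Claim. $V$ is an orthogonal direct sum of submodules, each of which is a direct sum of at most two cyclic modules.*

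Write $V=\bigoplus V_i$ with each $V_i$ indecomposable and $V_1$ of largest dimension. Each $V_i$ is cyclic and has a unique minimal submodule $L_i$. If $\beta=0$, we are done.

Otherwise choose $j$ with $L_1\not\perp V_j$. The submodule $V_1\cap V_j^\perp$ does not contain $L_1$, so it is zero. Since $\dim V_1\ge\dim V_j$, the form pairs $V_1$ and $V_j$ perfectly.

One of $V_1$, $V_j$ and $V_1+V_j$ is nondegenerate. To see this, suppose the first two are degenerate. Then $j\ne1$, $L_1\perp V_1$ and $L_j\perp V_j$. A minimal submodule of the radical of $V_1\oplus V_j$ would lie in $L_1\oplus L_j$. Any vector $u+v$ in it, with $u\in L_1$ and $v\in L_j$, would satisfy $u\perp V_j$ and $v\perp V_1$, giving $u=v=0$. So that radical is zero.

Split off the nondegenerate submodule and apply induction to its orthogonal complement. This proves the claim.

A summand of dimension $e$ has a basis
$$u,gu,\dots,g^{a-1}u,\quad v,gv,\dots,g^{e-a-1}v\qquad(1\le a\le e),$$
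where the second list may be empty. The matrix of $g$ is determined by $a$ and by $e$ scalars. Since $\beta(g^iu,w)=\beta(u,g^{-i}w)$, and likewise for $v$, the form is then determined by $\beta(u,\cdot)$ and $\beta(v,\cdot)$. These require at most $2e$ scalars. A quadratic form requires at most two more, its values at $u$ and $v$.

So there are at most $eQ^{3e+2}\le Q^{6e}$ possibilities for such a summand, together with its form and the action of $g$. There are fewer than $2^{\dim V}$ possible lists of summand dimensions. Two elements of $J$ with the same data are conjugate in $J$. Hence
$$k(J)\le2^{\dim V}Q^{6\dim V}\le Q^{7\dim V}.\qquad∎$$

## References

1. G. Conant, E. Hrushovski and A. Pillay, *Compactifications of pseudofinite and pseudo-amenable groups*, arXiv:2308.08440.
2. D. Gorenstein, R. Lyons and R. Solomon, *The Classification of the Finite Simple Groups, Number 3*, Amer. Math. Soc., 1998.
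3. J. E. Hart and K. Kunen, *Bohr compactifications of non-abelian groups*, Topology Proc. 26 (2001/02), 593–626.
4. V. Landazuri and G. M. Seitz, *On the minimal degrees of projective representations of the finite Chevalley groups*, J. Algebra 32 (1974), 418–443.
5. M. W. Liebeck and L. Pyber, *Upper bounds for the number of conjugacy classes of a finite group*, J. Algebra 198 (1997), 538–562.
6. M. W. Liebeck and A. Shalev, *Diameters of finite simple groups: sharp bounds and applications*, Ann. of Math. 154 (2001), 383–406.
7. M. W. Liebeck and A. Shalev, *Fuchsian groups, finite simple groups and representation varieties*, Invent. Math. 159 (2005), 317–367.
8. N. Nikolov, J. Schneider and A. Thom, *Some remarks on finitarily approximable groups*, J. Éc. polytech. Math. 5 (2018), 239–258; arXiv:1703.06092.
9. A. Pillay, *Remarks on compactifications of pseudofinite groups*, Fund. Math. 236 (2017); arXiv:1509.02895.
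10. F. M. Schneider, *On unit groups of purely infinite rings*, arXiv:2610.29712.
11. A. Shalev, *Mixing and generation in simple groups*, J. Algebra 319 (2008), 3075–3086; and *Word maps, conjugacy classes, and a noncommutative Waring-type theorem*, Ann. of Math. 170 (2009), 1383–1416.
12. A. Stolz and A. Thom, *On the lattice of normal subgroups in ultraproducts of compact simple groups*, Proc. London Math. Soc. 108 (2014), 73–102.
13. G. E. Wall, *On the conjugacy classes in the unitary, symplectic and orthogonal groups*, J. Austral. Math. Soc. 3 (1963), 1–62.
14. Y. Yang, *Ultraproducts of quasirandom groups with small cosocles*, J. Group Theory 19 (2016); arXiv:1405.6276.
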